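\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Two-way equivalence of gapped ground states]{Two-way local channels do not determine the phase of a gapped ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two states of a spin system lie in the same {\em mixed-state phase} if each is obtained from the other by a local quantum channel. For pure states this is commonly taken to mean local unitary equivalence up to invertible states. We show that it does not. In every dimension $d\geq3$ we construct two unique gapped ground states of commuting finite range Hamiltonians with local topological order that are converted into each other exactly by channels of bounded depth. No unitary whose spread is less than a fixed fraction of the system size relates them, even approximately and after stacking with arbitrary invertible states. We also show that topological order can be catalyzed: in two dimensions, a circuit of bounded depth produces the toric code from a catalyst that has a bounded number of qubits per site and is returned unchanged.
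\end{abstract}

\maketitle

\section{Absorption of states and catalysis of topological order}

Coser and P\'erez-Garc\'ia proposed in \cite{CPG19} that two states of a spin system belong to the same phase if each can be driven quickly to the other by local dissipation. They asked whether, for pure states, this gives back the usual gapped phases, which are described by local unitary circuits \cite{CGW10}. A local channel can create an invertible state, by preparing it together with its inverse and discarding the latter. The expected answer is therefore the following.
\begin{itemize}
\item[$(*)$] {\em Two pure states that can be converted into each other by local channels are related by a local unitary circuit after stacking with an invertible state.}
\end{itemize}
This is stated by Sang, Zou and Hsieh, who sketch a proof in \cite[Appendix A]{SZH24}. One dilates the two channels, finds that one of the states, say $\psi$, is equivalent to a stack $\psi\otimes\chi\otimes\chi'$, and cancels $\psi$. The cancellation is an assumption, as is made explicit in \cite{LSLHW25}. Kim, Kitaev, Moses and Ranard recently proved it for two-dimensional states that satisfy entanglement bootstrap axioms \cite[Theorem 2]{KKMR26}. Here we show that cancellation fails for general states in two dimensions (Theorem \ref{thm:catalyst}), and that $(*)$ itself is false for gapped ground states in three dimensions (Theorem \ref{thm:main}).

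A {\em spin system} is a finite set of sites in a box of side $L$ in $\bR^d$, with a finite dimensional Hilbert space at each site. A {\em state} is a unit vector in the tensor product of these spaces. The {\em stack} $\psi\otimes\varphi$ of two states in the same box is formed site by site. Distances are taken in the maximum norm, squares and cubes are parallel to the axes, and $Y^{+r}$ is the closed $r$-neighborhood of a set $Y$. We always deal with families of states indexed by $L$, and {\em bounded} means bounded independently of $L$.

Our positive statements use strict notions of equivalence.

\begin{definition}
Let $\psi$ and $\varphi$ be states on a lattice with a bounded number of qubits per site. We write $\psi\sim\varphi$ if a unitary circuit of bounded depth, with gates of bounded diameter and a bounded number of ancilla qubits per site, maps $\psi\otimes|0\cdots0\rangle$ to $\varphi\otimes|0\cdots0\rangle$. We write $\varphi\prec\psi$ if $\psi\sim\varphi\otimes\chi$ for some state $\chi$. The states are {\em two-way equivalent} if $\varphi\prec\psi$ and $\psi\prec\varphi$.
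\end{definition}

If $\varphi\prec\psi$, then $\varphi$ is obtained from $\psi$ by adding ancillas, running a circuit of bounded depth and discarding qubits. This is a local channel in the sense of \cite{SZH24}. Our negative statements use much more permissive notions.

\begin{definition}
A unitary $U$ between the Hilbert spaces of two spin systems has {\em spread} at most $r$ if, for every set $Y$, conjugation by $U$ and conjugation by $U^*$ take operators supported in $Y$ to operators supported in $Y^{+r}$. A state $a$ is {\em $(r,\eps)$-invertible} if there are a state $a'$, a product state $\pi$ and a unitary $T$ of spread at most $r$ such that
\[
\|T(a\otimes a')-\pi\|\leq\eps .
\]
All the systems lie in the same box, and no bound is imposed on their local dimensions.
\end{definition}

Product states are invertible, and a unitary of small spread is not required to be a circuit. Thus ancillas and quantum cellular automata are both allowed.

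The following lemma, a finite version of the Eilenberg swindle, is our source of states that absorb other states. Say that a circuit {\em uses} a site if one of its qubits, or one of its ancillas, is located there.

\begin{lemma}\label{lem:absorb}
Let $\sigma_0,\ldots,\sigma_n$ be states, where $n$ may depend on $L$ and $\sigma_n$ is a product state. Suppose that $\sigma_z\sim\sigma_{z-1}$ for $z=1,\ldots,n$, with bounds independent of $z$, and that every site is used by a bounded number of these $n$ circuits. Then $\psi=\sigma_1\otimes\cdots\otimes\sigma_n$ has a bounded number of qubits per site, and
\[
\psi\sim\sigma_0\otimes\psi .
\]
\end{lemma}

\begin{proof}
Run the $n$ circuits simultaneously on disjoint sets of qubits. This takes a bounded number of qubits per site and turns $\psi$ into $\sigma_0\otimes\cdots\otimes\sigma_{n-1}$. Now prepare $\sigma_n$ from ancillas and reorder the qubits within each site.
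\end{proof}

With one spare dimension the last hypothesis is easy to meet, since the $\sigma_z$ can be placed in parallel planes. Without a spare dimension, the $\sigma_z$ must become sparse and must not pile up. This can be arranged for the states of the multiscale entanglement renormalization ansatz \cite{Vid08}.

\begin{definition}
Let $L=2^\nu$, and consider a bounded number of qubits at each site of $\{0,\ldots,L-1\}^d$, with open or periodic boundary conditions. A {\em MERA state} is a state prepared from $|0\cdots0\rangle$ by a circuit made of levels $k=\nu,\nu-1,\ldots,0$, applied in this order. Level $k$ has bounded depth, has gates of diameter $O(2^k)$, and acts only on sites in $2^k\bZ^d$.
\end{definition}

Ground states of the toric code, of quantum double models and of string-net models are of this form up to ancillas \cite{AV08,KRV09}. (One moves each qubit of the $k$th coarse lattice to a nearby point of $2^k\bZ^d$.) In the next proof we separate the levels by dyadic offsets, as Barthel, Kliesch and Eisert did in order to rewrite a MERA as a tensor network on the lattice \cite{BKE10}.

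\begin{theorem}\label{thm:catalyst}
Let $\mu$ be a MERA state in dimension $d\geq2$. Then there is a state $\psi$ on the same lattice, with a bounded number of qubits per site, such that $\psi\sim\mu\otimes\psi$.
\end{theorem}

\begin{proof}
We run the circuit for $\mu$ slowly, keeping all its qubits in motion. After adding identity gates, every level has at least one layer, and every qubit at a site of $2^k\bZ^d$ belongs to exactly one gate in each layer of level $k$. For every gate of level $k\geq1$ choose one of its sites $x$, and call $x+2^{k-1}(1,\ldots,1)$ the {\em station} of the gate. All coordinates of this point have $2$-adic valuation $k-1$.

Each gate of level $k\geq1$ will be applied at its station. A qubit is introduced, in the state $|0\rangle$, at the station of its first gate when that gate is due. Between two consecutive layers, every qubit already introduced travels to the station of its next gate. If that gate has level $k$, the qubit first lowers its first coordinate by $2^{k-1}$ in unit steps, then returns, and then corrects its coordinates one at a time. The length of this route is between $2^k$ and $C2^k$, for a fixed integer $C$, and the route visits each site at most three times. We let all these journeys last exactly $C2^k$ time steps, allotting between $1$ and $C$ time steps to each unit move. After level $1$, the qubits return to their own sites and level $0$ is applied. This takes one last step of bounded depth.

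Let $\sigma_z$ be the state of the qubits introduced so far, in their current positions, $z$ steps before the end. Then $\sigma_0=\mu$, the initial state is a product state, and $\sigma_z\sim\sigma_{z-1}$ uniformly. Except for the last step, each step uses only sites that are occupied just before or just after it.

It remains to bound the number of times a site $y$ is occupied. A route to a gate of level $k$ starts at a station of level $k$ or $k+1$. Each of its points therefore has at least $d-1\geq1$ coordinates of valuation $k-1$ or $k$. Hence $y$ lies on routes of at most $2d$ levels. The routes of level $k$ through $y$ belong to qubits whose own sites lie in $2^k\bZ^d$ within distance $O(2^k)$ of $y$, so their number is bounded. Each of them occupies $y$ for a bounded number of steps. Lemma \ref{lem:absorb} now applies.
\end{proof}

Stephen, Nandkishore and Zhang \cite{SNZ25} introduced many-body catalysts, with the same requirement of a bounded number of degrees of freedom per site, and constructed them for symmetry protected phases. Theorem \ref{thm:catalyst} provides them for intrinsic topological order, which local dissipation cannot create quickly from a product state \cite{KP14}. It also shows that a cancellation theorem such as that of \cite{KKMR26} needs some hypothesis on the absorbing state.

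\begin{remark}
A failure of cancellation does not refute $(*)$. If $\psi\sim\chi\otimes\chi'\otimes\psi$, then $\psi$ and $\chi\otimes\psi$ are two-way equivalent, but in the obvious examples $\psi$ absorbs $\chi$ as well. We need a state that absorbs a stack and does not absorb one of its factors.
\end{remark}

\section{Two-way equivalence without unitary equivalence}

We apply Lemma \ref{lem:absorb} to layers made of five copies of the toric code with twist defects (for twists, see \cite{Bom10}). The layer $\sigma_0$ has a single defect and splits as $\chi\otimes\chi'$. In the following layers this defect separates into two, whose monodromies together act irreducibly. As a result, anyons will be able to pass down the stack only five copies at a time.

Let $M\cong\bF_2^5$ be the space of polynomials in $\zeta$ over $\bF_2$ of degree at most four. Let $A$ and $B$ be the invertible maps of $M$ given by multiplication by $\zeta$ modulo
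\[
\zeta^5+\zeta+1=(\zeta^2+\zeta+1)(\zeta^3+\zeta^2+1)\qquad\textrm{and}\qquad\zeta^5+1,
\]
respectively. Such pairs of companion matrices are familiar from hypergeometric monodromy \cite{BH89}.

\begin{lemma}\label{lem:AB}
The maps $A$ and $B$ have the following properties.
\begin{enumerate}
\item $\rank(1+A)=5$, $\rank(1+B)=4$ and $\rank(A+B)=1$.
\item $M=M_1\oplus M_2$, where $M_1,M_2$ are $A$-invariant and have dimensions $2$ and $3$.
\item The group generated by $A$ and $B$ acts irreducibly on $M$, hence also on $M^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first polynomial does not vanish at $1$, and $B$ permutes the five monomials cyclically. The map $A+B$ sends $\zeta^4$ to $\zeta$ and kills the other monomials. This gives (1), and (2) is the Chinese remainder theorem. A nonzero $B$-invariant subspace contains a polynomial of degree four. If it is also $A$-invariant, then it contains $\zeta$, and so it contains every monomial.
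\end{proof}

For $m\geq1$ let $G_m$ be the square grid with vertex set $(\bZ+\frac12)^2\cap[-m,m]^2$. Edges are directed to the right or upward, and plaquettes are labeled by their centers. For $1\leq k\leq m$ let $e_k$ be the edge from $(k-\frac12,-\frac12)$ to $(k-\frac12,\frac12)$. Given an integer $0\leq t\leq m/2$, put
\[
g_{e_k}=B\quad(k\leq t),\qquad g_{e_k}=A\quad(k>t),\qquad g_e=1\quad\textrm{for all other edges}.
\]
For an $M$-valued function $f$ on the vertices, and an edge $e$ from $u$ to $v$, let
\[
(D_tf)(e)=f(v)+g_ef(u).
\]
Place five qubits at the midpoint of each edge, so that the standard basis vectors $|c\rangle$ are labeled by $M$-valued functions $c$ on the edges.

\begin{definition}
The state $\omega_{m,t}$ is the normalized sum of the vectors $|c\rangle$ with $c\in\ran D_t$.
\end{definition}

Write $X(c')|c\rangle=|c+c'\rangle$, and $Z(\lambda)|c\rangle=(-1)^{\lambda(c)}|c\rangle$ for a linear functional $\lambda$. The {\em stabilizers} of $\omega_{m,t}$ are the operators $X(c)Z(\lambda)$ with $c\in\ran D_t$ and $\lambda\circ D_t=0$. For a plaquette $p$ with the obvious names for its edges, put
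\[
\delta_pc=c(\mathrm{top})+c(\mathrm{left})+c(\mathrm{right})+g_{\mathrm{left}}\,c(\mathrm{bottom}),\qquad h_p=g_{\mathrm{left}}+g_{\mathrm{right}}.
\]
If $u$ is the lower right vertex of $p$, then
\begin{equation}\label{eq:curv}
\delta_pD_tf=h_pf(u).
\end{equation}
We call $p$ a {\em defect} if $h_p\neq0$. For $t=0$ the only defect is the origin, where $h_p=1+A$. For $t\geq1$ the defects are the origin, where $h_p=1+B$, and $(t,0)$, where $h_p=A+B$.

The {\em checks located at a vertex} are the five operators $X(D_tf)$, where $f$ is supported at that vertex and its value runs through a basis of $M$. The {\em checks located at a plaquette} $p$ are the operators $Z(\eta\circ\delta_p)$, where $\eta$ runs through a basis of $\{\eta\in M^*:\eta\circ h_p=0\}$. All checks are stabilizers.

\begin{lemma}\label{lem:local}
The checks are independent and generate all stabilizers of $\omega_{m,t}$. If $m\geq9$, then a stabilizer supported in a square $R$ of side at most $m/4$ is a product of checks located in $R^{+1}$.
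\end{lemma}

\begin{proof}
The plaquette checks are independent, because a nontrivial product of them acts nontrivially on the top edge of a highest plaquette involved.

Let $G'$ be a rectangular subgrid with $n_0$ vertices, $n_1$ edges and $n_2$ plaquettes, so that $n_0-n_1+n_2=1$. Let $D'$ be the map $D_t$ for $G'$, and let $\rho$ be the sum of the ranks of $h_p$ over the plaquettes of $G'$. An element of $\ker D'$ is constant along rows and is determined by its value on any one row. By \eqref{eq:curv}, its value on the row just below the horizontal axis is killed by $h_p$ for every defect $p$ of $G'$. If there are two such defects, this value is fixed by $B$ and by $A$, so it is zero. In every case, $\dim\ker D'\leq5-\rho$. The functionals on the edges of $G'$ that vanish on $\ran D'$ thus form a space of dimension
\[
5n_1-5n_0+\dim\ker D'\leq5n_2-\rho .
\]
The right hand side is the number of plaquette checks of $G'$. Hence these checks generate every stabilizer $Z(\lambda)$ supported on $G'$. For $G'=G_m$ we have $\rho=5$, so $D_t$ is injective and the vertex checks are independent too. This proves the first assertion.

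Now let $X(D_tf)Z(\lambda)$ be a stabilizer supported in $R$, and let $G'$ be the subgrid on the vertices in $R^{+1/2}$. The factor $Z(\lambda)$ has just been dealt with. The vertices outside $G'$ span a connected graph on which $D_tf=0$. There are at least $m/2$ concentric cycles $\{v:\|v\|=j-\frac12\}$ with $m/2<j\leq m$, and $G'$ meets at most $m/4+2<m/2$ of them. Along a cycle that it misses, the only nontrivial matrix is $g_{e_j}=A$. Since $A$ has no nonzero fixed vector, $f$ vanishes on this cycle, and hence everywhere outside $G'$. So $X(D_tf)$ is a product of vertex checks of $G'$.
\end{proof}

\begin{lemma}\label{lem:moves}
The state $\omega_{1,0}$ is a product state. With bounds independent of $m$ and $t$, we have $\omega_{m,0}\sim\omega_{m-1,0}$ for $m\geq2$, and $\omega_{m,t}\sim\omega_{m,t+1}$ for $t+1\leq m/2$.
\end{lemma}

\begin{proof}
On $G_1$ the map $D_0$ is injective, hence bijective, which gives the first claim. For the others we use a consequence of \eqref{eq:curv}: around a plaquette that is not a defect, the value of $D_tf$ on any edge is a linear function of its values on the other three.

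For each outer vertex of $G_m$ that is not a corner, mark the edge joining it to $G_{m-1}$. For each corner, mark one of its two edges. The marked edges form a forest attached to $G_{m-1}$. So the values of $D_0f$ on them can be prescribed freely without changing $f$ on $G_{m-1}$. Every unmarked edge outside $G_{m-1}$ lies on a plaquette that is not a defect and whose other edges are marked or belong to $G_{m-1}$. A gate on that plaquette resets its value to zero. These gates commute and have bounded overlap, and they leave $\omega_{m-1,0}$ stacked with a product state.

The functions $D_tf$ and $D_{t+1}f$ differ only on $e=e_{t+1}$, the common edge of the plaquettes $(t,0)$ and $(t+1,0)$. We claim that both values at $e$ are linear functions of the values on the six other edges of these plaquettes. For $D_t$ this holds because $(t+1,0)$ is not a defect. For $D_{t+1}$ with $t\geq1$ it holds because $(t,0)$ is not a defect. If $t=0$ and $u$ is the lower end of $e$, then $f(u)=(1+A)^{-1}\delta_{(0,0)}D_0f$ is such a function, and so is
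\[
(D_1f)(e)=(D_0f)(e)+(A+B)f(u).
\]
This proves the claim. A single gate, which adds the difference of the two linear functions to the value at $e$, maps $\omega_{m,t}$ to $\omega_{m,t+1}$.
\end{proof}

We can now define the two states. Fix an integer $\ell\geq2$ and put $m=1000\ell$ and $L=2000\ell$. In the box $[-m,m]^2\times[0,L]$, place in the horizontal plane of height $z$ the state
\[
\sigma_z=\begin{cases}
\omega_{m,\,\min\{z,\,200\ell,\,600\ell-z\}} & \textrm{if } 0\leq z\leq600\ell,\\
\omega_{1600\ell-z,\,0} & \textrm{if } 600\ell<z<1600\ell.
\end{cases}
\]
The layer $\sigma_0$ involves only $A$. Up to a change of basis on each edge, it is therefore a stack $\chi\otimes\chi'$, where $\chi$ and $\chi'$ are built in the same way from $M_1$ and $M_2$. Lemma \ref{lem:local} holds for $\chi$, with $2$ in place of $5$ in its proof. Put
\begin{equation}\label{eq:states}
\psi=\bigotimes_{z\geq1}\sigma_z,\qquad\varphi=\chi\otimes\psi .
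\end{equation}

To tell $\psi$ and $\varphi$ apart we study their excitations. By Lemma \ref{lem:local}, the joint eigenvectors of the checks form orthonormal bases $(\psi_s)$ and $(\varphi_s)$, with $\psi_0=\psi$ and $\varphi_0=\varphi$. The index $s$ is the {\em syndrome}, which records the checks with eigenvalue $-1$, and $\supp s$ is the set of their locations. Call $s$ {\em low} if it is supported at heights at most $600\ell$. The restriction of $\psi_s$ to a region is determined by the eigenvalues of the stabilizers supported there. Applying Lemma \ref{lem:local} in each layer, we obtain the following.

\begin{itemize}
\item[(L)] Let $Y=R\times I$, where $R$ is a square of side at most $250\ell$ and $I\subseteq\bR$ is an interval. If two low syndromes $s,\tilde s$ agree on $Y^{+1}$, then $\psi_s$ and $\psi_{\tilde s}$ have the same restriction to $Y$. The same holds for $\varphi$.
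\end{itemize}

In a given layer, a syndrome has an entry in $M^*$ at each vertex, and an entry in $M$ at each plaquette that is not a defect. Let $N=M^*\oplus M$, and let an invertible map $g$ of $M$ act on $N$ by $\hat g(\eta,\mu)=(\eta\circ g^{-1},g\mu)$. Consider a layer of height at most $600\ell$, and a square $R\subseteq[-400\ell,400\ell]^2$ of side at least $2$ that contains no defect of this layer. The edges in $R$ that cross the horizontal axis all carry the same matrix $g$. If there are none, put $g=1$. The {\em charge} of $s$ in $R$ is
\[
q_R(s)=\Sigma_++\hat g\,\Sigma_-\in N,
\]
where $\Sigma_+$ is the sum of the entries of $s$ in $R$ on or above the axis, and $\Sigma_-$ is the sum of those below it. In the layer $\chi$ the charge takes values in $N_1=M_1^*\oplus M_1$.

An operator $X$ or $Z$ on one edge changes the entries at the two adjacent plaquettes or at the two endpoints. When both lie in $R$, the two changes cancel in $q_R$. Such operators also move any entry to any neighboring location. This gives two facts familiar from the toric code.

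\begin{itemize}
\item[(C1)] The projections onto the values of $q_R$ commute with every operator supported in $R'\times\bR$, provided that $(R')^{+1}\subseteq R$.
\item[(C2)] A syndrome of one layer that is supported in $R$ and has charge zero is produced by a Pauli operator supported in $R$.
\end{itemize}

Let $R_x(r)$ be the square with center $x$ and side $2r$. The {\em base points} are the elements of
\[
\{-150\ell,-50\ell,50\ell,150\ell,250\ell,350\ell\}\times\{\pm50\ell,\pm150\ell\}.
\]
Put
\[
V=\bigoplus_{z=1}^{600\ell}N,\qquad V'=N_1\oplus V,
\]
where $N_1$ is assigned height $0$. For an interval $I$, let $V_I$ and $V'_I$ be the subspaces supported at heights in $I$. For a base point $x$, let $q_x(s)$ be the list of the charges of $s$ in $R_x(20\ell)$ at heights up to $600\ell$. It is an element of $V$ or of $V'$, and since this square misses the axis, the charges are plain sums. Conversely, for $v$ in $V$ or $V'$, let $s_x(v)$ be the low syndrome with $q_x(s_x(v))=v$ whose only entries are at the plaquettes $x$ and the vertices $x+(\frac12,\frac12)$.

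For the next three lemmas we put $\eps=10^{-7}$ and $\theta=1/50$. We assume that $a$ and $b$ are $(\ell,\eps)$-invertible, and that $U$ is a unitary of spread at most $\ell$ with
\begin{equation}\label{eq:assume}
\|U(\psi\otimes a)-\varphi\otimes b\|\leq\eps .
\end{equation}
Anyon data are known to be invariant under local unitaries in two dimensions; see for example \cite{Haa16}. We need a version that is uniform in the number of layers, keeps track of heights and tolerates errors. We do not assume that $U$ is a Clifford unitary.

Let $K_s$ be the probability distribution of the syndrome obtained by measuring the checks of $\varphi$ in $U(\psi_s\otimes a)$. Likewise, let $K'_s$ be obtained by measuring the checks of $\psi$ in $U^*(\varphi_s\otimes b)$. Choose $b'$, a product state $\pi$ and a unitary $T$ of spread at most $\ell$ with $\|T(b\otimes b')-\pi\|\leq\eps$, and put
\[
\tilde U=(1\otimes T)(U\otimes1),\qquad\xi_s=\tilde U(\psi_s\otimes a\otimes b').
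\]
Then $\tilde U$ has spread at most $2\ell$, we have $\|\xi_0-\varphi\otimes\pi\|\leq2\eps$, and the syndrome of $\xi_s$ has distribution $K_s$. We call the sites of $\pi$ {\em auxiliary}. For a set $Y$, let $\Pi(Y)$ be the projection onto the vectors that satisfy all checks of $\varphi$ located in $Y$ and agree with $\pi$ at all auxiliary sites in $Y$. These projections commute.

\begin{lemma}\label{lem:localize}
Let $s$ be a low syndrome, and let $\Pi_s=\Pi\bigl(\bR^3\setminus(\supp s)^{+4\ell}\bigr)$. Then $\|\xi_s-\Pi_s\xi_s\|\leq\theta$.
\end{lemma}

\begin{proof}
Cover the box by $2000^3$ cubes of side $\ell$. For such a cube $Y$, the projection $\tilde U^*\Pi(Y)\tilde U$ is supported in $Y^{+(2\ell+1/2)}$. If the distance from $Y$ to $\supp s$ exceeds $3\ell$, then (L) gives
\[
\|(1-\Pi(Y))\xi_s\|=\|(1-\Pi(Y))\xi_0\|\leq2\eps .
\]
These distant cubes cover the part of the box outside $(\supp s)^{+4\ell}$. Hence $1-\Pi_s$ is at most the sum of the corresponding projections $1-\Pi(Y)$, and $\|\xi_s-\Pi_s\xi_s\|^2\leq4\cdot2000^3\eps^2<\theta^2$.
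\end{proof}

\begin{lemma}\label{lem:bijection}
For every base point $x$ there are maps $\alpha_x\colon V_{[0,500\ell]}\to V'$ and $\beta_x\colon V'_{[0,500\ell]}\to V$ with the following properties.
\begin{enumerate}
\item The event $q_x=\alpha_x(v)$ has $K_{s_x(v)}$-probability at least $1-6\theta$, and the event $q_x=\beta_x(w)$ has $K'_{s_x(w)}$-probability at least $1-6\theta$.
\item $\alpha_x(V_I)\subseteq V'_{I^{+4\ell}}$ and $\beta_x(V'_I)\subseteq V_{I^{+4\ell}}$ for every interval $I\subseteq[0,500\ell]$, and $\alpha_x(0)=0$.
\item $\beta_x\alpha_x$ is the identity on $V_{[0,400\ell]}$, and $\alpha_x\beta_x$ is the identity on $V'_{[0,400\ell]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k(v,w)$ be the $K_{s_x(v)}$-probability that $q_x=w$, and let $k'(w,v)$ be the $K'_{s_x(w)}$-probability that $q_x=v$. We first show that for every interval $I\subseteq[0,590\ell]$, possibly empty, and every $v\in V_I$,
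\begin{equation}\label{eq:return}
\sum_{w\in V'_{I^{+4\ell}}}k(v,w)\,k'(w,v)\geq1-3\theta .
\end{equation}

Let $s=s_x(v)$. Let $E$ be the projection onto the event $q_x=v$ for the checks of $\psi$, and put $\tilde E=\tilde UE\tilde U^*$. Then $\tilde E\xi_s=\xi_s$. By (C1), $\tilde E$ commutes with all operators supported in $\Omega=R_x(6\ell)\times\bR$. Expand
\[
\Pi_s\xi_s=\sum_{s'}\varphi_{s'}\otimes y_{s'} .
\]
Here $\|y_{s'}\|^2\leq K_s(s')$, only syndromes supported in $R_x(5\ell)\times I^{+4\ell}$ occur, and each $y_{s'}$ agrees with $\pi$ at the auxiliary sites outside $\Omega$.

Two different terms are distinguished by a check supported in $\Omega$, so they remain orthogonal after $\tilde E$ is applied. Put $w=q_x(s')$. By (C2), and by the form of $y_{s'}$, the term $\varphi_{s'}\otimes y_{s'}$ is the image of $\|y_{s'}\|\,\varphi_{s_x(w)}\otimes\pi$ under a unitary supported in $\Omega$. Therefore
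\[
\|\tilde E(\varphi_{s'}\otimes y_{s'})\|^2=\|y_{s'}\|^2\,\|\tilde E(\varphi_{s_x(w)}\otimes\pi)\|^2\leq K_s(s')\bigl(k'(w,v)+2\eps\bigr).
\]
For the inequality we replaced $\pi$ by $T(b\otimes b')$. Summing over $s'$ and using $\|\tilde E\Pi_s\xi_s\|\geq1-\theta$, which follows from Lemma \ref{lem:localize}, we see that the sum in \eqref{eq:return} is at least $(1-\theta)^2-2\eps\geq1-3\theta$. This proves \eqref{eq:return}. Since $a$ is also invertible, the same argument applies to $U^*$, and \eqref{eq:return} holds with the two sides interchanged.

Given $v\in V_{[0,500\ell]}$, let $I$ be the smallest interval with $v\in V_I$. By \eqref{eq:return} there is $w\in V'_{I^{+4\ell}}$ with $k'(w,v)\geq1-3\theta$, and we put $\alpha_x(v)=w$. The interchanged inequality gives
\[
\sum_uk'(w,u)\,k(u,w)\geq1-3\theta .
\]
The terms with $u\neq v$ contribute at most $3\theta$, so $k(v,w)\geq1-6\theta$. Define $\beta_x$ in the same way. Then (1) and (2) hold. If $v\in V_{[0,400\ell]}$ and $w=\alpha_x(v)$, then $k'(w,v)$ and $k'(w,\beta_x(w))$ both exceed $1/2$, so $\beta_x(w)=v$. The other half of (3) is symmetric.
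\end{proof}

So far $\alpha_x$ is only a map of sets. We obtain its linearity, and its compatibility with the defects, from conservation of charge. Below, $\hat A$ and $\hat B$ act layer by layer on vectors supported at positive heights.

\begin{lemma}\label{lem:linear}
The map $\alpha=\alpha_x$ does not depend on $x$ and is linear. Moreover, $\alpha(\hat Av)=\hat A\alpha(v)$ and $\alpha(\hat Bv)=\hat B\alpha(v)$ for all $v\in V_{[204\ell,396\ell]}$.
\end{lemma}

\begin{proof}
Let $o=(100\ell i,100\ell j)$, where $i,j$ are integers with $-1\leq i\leq3$ and $|j|\leq1$, and let $R=R_o(90\ell)$. Let $x_1,x_2,x_3$ be three of the four base points $o+(\pm50\ell,\pm50\ell)$. Let $I\subseteq[0,500\ell]$ be an interval such that $R$ contains no defect at heights in $I^{+4\ell}$, and write $q_R$ for the list of charges at these heights. We claim that for $v_1,v_2,v_3\in V_I$,
\begin{equation}\label{eq:conserve}
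q_R\Bigl(\sum_{n=1}^3s_{x_n}(v_n)\Bigr)=0\quad\Longrightarrow\quad q_R\Bigl(\sum_{n=1}^3s_{x_n}\bigl(\alpha_{x_n}(v_n)\bigr)\Bigr)=0 .
\end{equation}

Put $s=\sum_ns_{x_n}(v_n)$, assume that $q_R(s)=0$, and draw $s'$ from $K_s$. By (C2), $\psi_s$ equals $P\psi$ up to a phase, where $P$ is a Pauli operator supported in $R_o(51\ell)\times I$. By (C1), $UPU^*$ commutes with the projection onto the event $q_R=0$. It follows from \eqref{eq:assume} that $q_R(s')=0$, except with probability at most $\eps^2$.

By Lemma \ref{lem:localize}, $s'$ is supported over the three squares $R_{x_n}(5\ell)$, except with probability at most $\theta^2$. By (L), applied to $R_{x_n}(22\ell)\times\bR$, the distribution of $q_{x_n}$ is the same under $K_s$ as under $K_{s_{x_n}(v_n)}$. So for each $n$ we have $q_{x_n}(s')=\alpha_{x_n}(v_n)$, except with probability at most $6\theta$.

Since $\eps^2+\theta^2+18\theta<1$, some $s'$ has all these properties. Each square $R_{x_n}(20\ell)$ lies in $R$ and on one side of the axis. The charge on the right of \eqref{eq:conserve} is therefore $q_R(s')=0$, which proves the claim.

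Suppose that $j=\pm1$ or $i=-1$. Then $R$ misses the nonnegative half of the axis, so we may take $I=[0,500\ell]$, and $q_R$ is a plain sum. The triple $(v,v,0)$ gives $\alpha_{x_1}=\alpha_{x_2}$. These squares link all the base points, so $\alpha_x$ is independent of $x$. The triple $(u,v,u+v)$ then shows that $\alpha$ is additive, hence linear over $\bF_2$.

At heights in $[200\ell,400\ell]$ the defects are $(0,0)$ and $(200\ell,0)$. So we may also take $I=[204\ell,396\ell]$ with $(i,j)=(1,0)$, where $g=B$, or with $(i,j)=(3,0)$, where $g=A$. Choose $x_1$ below the axis and $x_2$ above it. The triple $(v,\hat gv,0)$ has charge zero, and \eqref{eq:conserve} gives $\hat g\alpha(v)+\alpha(\hat gv)=0$.
\end{proof}

It remains to count the charges that $\alpha$ carries across a horizontal plane, in the manner of the index of a one-dimensional quantum cellular automaton \cite{GNVW12}.

\begin{theorem}\label{thm:main}
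Let $L=2000\ell$ with $\ell\geq2$. The three-dimensional states $\psi$ and $\varphi$ in \eqref{eq:states} have at most five qubits per site and satisfy the following.
\begin{enumerate}
\item Each is the unique ground state, with spectral gap $1$, of a Hamiltonian $\sum_S(1-S)/2$, where the checks $S$ are commuting Pauli operators of diameter at most $1$, with at most five at each location. Every stabilizer supported in a cube of side $r$ is a product of checks within distance $8r+16$ of the cube.
\item $\psi$ and $\varphi$ are two-way equivalent.
\item For all $(L/2000,10^{-7})$-invertible states $a,b$ and every unitary $U$ of spread at most $L/2000$,
\[
\|U(\psi\otimes a)-\varphi\otimes b\|>10^{-7}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{lem:local}, applied in each layer. If the second assertion of that lemma does not apply to a layer, then the whole layer has diameter at most $\max\{8r,16\}$, and the first assertion suffices.

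For (2), Lemma \ref{lem:moves} followed by a swap into the plane below gives $\sigma_z\sim\sigma_{z-1}$. Each site is used by at most two of these circuits, and the top layer is the product state $\omega_{1,0}$. By Lemma \ref{lem:absorb},
\[
\psi\sim\sigma_0\otimes\psi\sim\varphi\otimes\chi'.
\]
Thus $\varphi\prec\psi$, and $\psi\prec\varphi$ holds by definition.

Suppose that (3) fails, so that \eqref{eq:assume} holds. Let $\alpha$ be the linear map of Lemma \ref{lem:linear}, and put
\[
W=\bigl\{v\in V_{[0,400\ell]}:\alpha(v)\in V'_{[0,300\ell]}\bigr\}.
\]
By Lemma \ref{lem:bijection}, $\alpha$ maps $W$ bijectively onto $V'_{[0,300\ell]}$, and
\[
V_{[0,296\ell]}\subseteq W\subseteq V_{[0,304\ell]} .
\]
Hence $W=V_{[0,296\ell]}\oplus W_0$, where $W_0=W\cap V_{(296\ell,304\ell]}$. Since $\dim N=10$ and $\dim N_1=4$,
\begin{equation}\label{eq:dim}
\dim W_0=(3000\ell+4)-2960\ell=40\ell+4 .
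\end{equation}
The maps $\hat A$ and $\hat B$ preserve heights, so Lemma \ref{lem:linear} shows that they leave $W_0$ invariant. As a representation of the group generated by $A$ and $B$, the space $V_{(296\ell,304\ell]}$ is a direct sum of copies of $M$ and $M^*$. By Lemma \ref{lem:AB}, these are irreducible and five-dimensional. The dimension of every invariant subspace is therefore divisible by $5$, which contradicts \eqref{eq:dim}.
\end{proof}

In particular, $(*)$ is false in three dimensions. It is then false in every dimension $d>3$. Indeed, pad $\psi$ and $\varphi$ with product states, and project all sites onto the first three coordinates. The projection does not increase spreads, and part (3) allows arbitrary local dimensions.

The conclusion does not depend on the conventions chosen for ranges and errors. In \cite{SZH24}, channels and circuits may have range $o(L)$ and a small error. Part (2) needs only bounded range and no error, whereas part (3) excludes a range proportional to $L$ and a fixed positive error. Coser and P\'erez-Garc\'ia had found that dissipation identifies distinct one-dimensional phases protected by a symmetry \cite{CPG19}. Those phases are invertible, and so are consistent with $(*)$. The present example involves no symmetry, and no invertible state accounts for the difference.

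The same proof separates the five states $\chi^{\otimes j}\otimes\psi$, $0\leq j\leq4$, which all lie in one mixed-state phase. For the pair with exponents $j$ and $j'$, the dimension in \eqref{eq:dim} becomes $40\ell+4(j'-j)$.

The last assertion of part (1) is a local topological order condition of the kind introduced in \cite{BHM10}, with a linear enlargement of the region as in \cite{DKLOR24}. So a gap, commuting interactions and this form of local topological order together do not restore $(*)$, in contrast with the two-dimensional results of \cite{KKMR26}. Our Hamiltonians are not translation invariant, and we do not claim that the catalysts of Theorem \ref{thm:catalyst} are gapped. Our arguments thus do not decide $(*)$ for translation invariant gapped ground states, or for general gapped ground states in the plane.

\end{document}
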